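\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\h}{\mathfrak h}
\newcommand{\sh}{\mathsf h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\la}{\langle}
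\newcommand{\ra}{\rangle}

\begin{document}

\title{Optimal Rate of Convergence towards Maxwell--Schr\"odinger Dynamics and the Leading Radiative Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ charged bosons governed by the mean-field Pauli--Fierz Hamiltonian, with an ultraviolet cutoff $\Lambda\le N^\theta$. For $\theta<1/3$ we show that the one-particle density matrix differs from its Maxwell--Schr\"odinger approximation by an explicit term of order $(\log\Lambda)/N$, up to an error of order $1/N$ in trace norm that is uniform in the cutoff. The logarithmic term comes from a mass renormalization and an attractive contact interaction, and it shows that the rate is optimal. For $\theta<1/2$ we also approximate the wave function in norm by a Bogoliubov state whose fluctuations are free of the cutoff.
\end{abstract}

\section{Introduction}

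We study $N$ spinless charged bosons in $\R^3$, coupled to the quantized electromagnetic field in the Coulomb gauge. The one-particle space of a charge is $\h_b=L^2(\R^3)$. That of a photon is the space $\h_a$ of divergence-free fields in $L^2(\R^3;\mathbb C^3)$. Let $p=-\ii\nabla$, $\omega=|p|$, and let $\mathbb P$ be the projection onto $\h_a$. We fix a real radial function $\kappa\in C_c^\infty(\R^3)$ that equals one near the origin, and for $\Lambda\ge2$ we set
\[
G=\kappa(p/\Lambda)(2\omega)^{-1/2}\mathbb P,\qquad v=\kappa(p/\Lambda)^2\omega^{-2}.
\]
Thus $v$ is the convolution with a smeared Coulomb potential $v(x)$, and $|v(x)|\le C/|x|$. If $a$ is the photon annihilation field, the vector potential is $\hat A=A^-+A^+$, where $A^-(x)=(Ga)(x)$ and $A^+(x)=A^-(x)^*$. The Pauli--Fierz Hamiltonian \cite{Spohn} for particles of charge $N^{-1/2}$ is
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N\big(p_j-N^{-1/2}\hat A(x_j)\big)^2+\frac1N\sum_{i<j}v(x_i-x_j)+d\Gamma(\omega).
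\end{equation}
For any number of particles and any charge, it is self-adjoint on the domain of the free Hamiltonian \cite{HH,Hir}.

Suppose that the charges start in a condensate and the photons in a coherent state,
\begin{equation}\label{eq:data}
\Psi_{N,0}=\varphi_0^{\otimes N}\otimes W(\sqrt N\alpha_0)\Omega,\qquad
\alpha_0=(\omega/2)^{1/2}A_0+\ii(2\omega)^{-1/2}A_1 .
\end{equation}
Here $W$ is the Weyl operator and $\Omega$ is the vacuum. Throughout, $\varphi_0$ is a Schwartz function with $\|\varphi_0\|=1$, and $A_0,A_1$ are real divergence-free Schwartz fields. We write $\Psi_{N,t}=e^{-\ii tH_N}\Psi_{N,0}$.

If the form \eqref{eq:data} persisted, the pair $z=(\varphi,\alpha)\in\h:=\h_b\oplus\h_a$ would follow the Hamiltonian flow $\ii\dot z=\partial_{\bar z}\cE(z)$ of
\[
\cE(z)=\|D\varphi\|^2+\tfrac12\la|\varphi|^2,v|\varphi|^2\ra+\la\alpha,\omega\alpha\ra,\qquad D=p-A,\quad A=G(\alpha+\bar\alpha).
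\]
With $h=D^2+v|\varphi|^2$ and $J=2\re(\bar\varphi D\varphi)$, the equations read
\begin{equation}\label{eq:MS}
\ii\dot\varphi=h\varphi,\qquad \ii\dot\alpha=\omega\alpha-GJ .
\end{equation}
They imply $\Box A=\kappa(p/\Lambda)^2\mathbb PJ$. We denote the solution with data $z_0=(\varphi_0,\alpha_0)$ by $z_t^\Lambda=(\varphi^\Lambda_t,\alpha^\Lambda_t)$. The value $\Lambda=\infty$ is allowed in \eqref{eq:MS}, and gives the Maxwell--Schr\"odinger system without cutoff.

Let $\gamma_{N,t}$ be the one-particle density matrix of the charges, normalized to have trace one. Leopold and Pickl \cite{LP} proved, for a sharp cutoff, that
\begin{equation}\label{eq:LP}
\Tr\big|\gamma_{N,t}-|\varphi_t^\Lambda\ra\la\varphi_t^\Lambda|\big|\le N^{-1/2}\Lambda^2e^{C(t)\Lambda^4}.
\end{equation}
Falconi and Leopold \cite{FL} extended their analysis to the infrared sector of the field. For the classical limit of the same Hamiltonian we refer to \cite{JL}.

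More is known for simpler interactions. For pair potentials, the coherent state method \cite{GV,Hepp} gives the rate $N^{-1/2}$ \cite{RS}. The optimal rate $1/N$ was reached for singular potentials in \cite{CL,CLS,Lee}, and for all potentials in $L^2+L^\infty$ by Chen, Lee and Lee \cite{CLL}. For the Nelson model with cutoff there are norm approximations of all orders \cite{FLMP}. For the renormalized Nelson model, the mean-field limit was derived in \cite{AF} and a Bogoliubov approximation in \cite{FLLM}. To our knowledge, neither the optimal rate nor a norm approximation has been established for \eqref{eq:H}, even at a fixed cutoff.

We settle both questions, with cutoffs that may grow like a power of $N$. The rate is governed by the functional
\begin{equation}\label{eq:rad}
\cE_\rad(z)=-\frac{2}{3\pi^2}\|D\varphi\|^2-\frac1{4\pi^2}\|\varphi\|_{L^4}^4 .
\end{equation}
Let $\cE''_t$ be the real-linear derivative of $\partial_{\bar z}\cE$ along the solution of \eqref{eq:MS}; it is written out in \eqref{eq:lin}. Take $\Lambda=\infty$, solve
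\begin{equation}\label{eq:eta}
\ii\dot\zeta_t=\cE_t''\zeta_t+\partial_{\bar z}\cE_\rad(z_t),\qquad\zeta_0=0,
\end{equation}
and let $\eta_t\in\h_b$ be the first component of $\zeta_t$. It depends only on the initial data.

\begin{thm}\label{thm:rate}
Let $T,\varepsilon>0$ and $\theta<1/2$. There is a constant $C$ such that, for $2\le\Lambda\le N^\theta$ and $0\le t\le T$,
\begin{equation}\label{eq:main}
\Tr\Big|\gamma_{N,t}-|\varphi_t^\Lambda\ra\la\varphi_t^\Lambda|-\frac{\log\Lambda}{N}\Big(|\eta_t\ra\la\varphi_t^\infty|+|\varphi_t^\infty\ra\la\eta_t|\Big)\Big|\le\frac CN+\frac{C\Lambda^{3+\varepsilon}}{N^2}.
\end{equation}
The operator in parentheses has trace norm $2\|q_t\eta_t\|$, where $q_t=1-|\varphi_t^\infty\ra\la\varphi_t^\infty|$. This number is positive for all sufficiently small $t>0$.
\end{thm}

For $\theta<1/3$ we therefore have
\[
\Tr\big|\gamma_{N,t}-|\varphi_t^\Lambda\ra\la\varphi_t^\Lambda|\big|=2\|q_t\eta_t\|\,\frac{\log\Lambda}{N}+O\Big(\frac1N\Big),
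\]
uniformly in the cutoff. This replaces \eqref{eq:LP} by a bound that is optimal in both $N$ and $\Lambda$.

For the second result, let $\mathcal F$ be the Fock space over $\h$, let $P_N$ be the projection onto the states with $N$ charges, and put $d_N=\sqrt{N!}\,N^{-N/2}e^{N/2}$. Then $\Psi_{N,0}=d_NP_NW(\sqrt Nz_0)\Omega$.

\begin{thm}\label{thm:norm}
There are quasi-free unit vectors $\Phi_t\in\mathcal F$, independent of $N$, $\Lambda$ and $\kappa$, such that under the assumptions of Theorem \ref{thm:rate}
\[
\inf_{\vartheta\in\R}\big\|\Psi_{N,t}-e^{\ii\vartheta}d_NP_NW(\sqrt Nz^\Lambda_t)\Phi_t\big\|\le\frac{C\Lambda^{1+\varepsilon}}{\sqrt N}+\frac C{\sqrt\Lambda}.
\]
The last term is absent if $\Phi_t$ is replaced by the Bogoliubov state with cutoff, $\cU_2(t)\Omega$, defined in Section \ref{sec:gen}.
\end{thm}

The proofs rest on the two ideas of \cite{CLL}. The first is to estimate a singular part of the generator only after integration in time, by a Strichartz inequality. The second, which goes back to \cite{Lee}, is that a factorized state seen from a coherent state has an odd part that is smaller by $N^{-1/2}$.

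The first difficulty in applying these ideas to \eqref{eq:H} is that the cubic part of the fluctuation generator has size $\Lambda^2N^{-1/2}$ at a fixed time, and it contains derivatives. A Strichartz estimate for the condensate does not reduce this size. We prove one for a pair consisting of a charge and a photon (Lemma \ref{lem:str}). It lowers the size of the time integral to $\Lambda^{1+\varepsilon}N^{-1/2}$. We can then expand the dynamics to any order, as was done for regular interactions in \cite{BPPS,FLMP}, and we need no a priori bound on the exact evolution.

Parity then isolates one term of order $1/N$, and the second difficulty is that its coefficient diverges with $\Lambda$. To extract the divergence in trace norm, we show that the linearized Maxwell--Schr\"odinger flow is almost diagonal in momentum, however large the momentum is. This again comes from a time-integrated bound, now for $A$ along the path of a fast particle.

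Section \ref{sec:prelim} contains the estimates on the classical evolution and the Fock space tools. Section \ref{sec:proof} derives the two theorems from three propositions, which are proved in Section \ref{sec:comp}.

\begin{rem}
The correction in \eqref{eq:main} is the first-order effect of replacing $\cE$ by $\cE+N^{-1}(\log\Lambda)\cE_\rad$. The first term of \eqref{eq:rad} increases the mass. Its coefficient agrees with the lowest-order effective mass of a single particle of charge $N^{-1/2}$ \cite{HaSe,HiSp}. The second term is an attractive contact interaction caused by the exchange of two photons.
\end{rem}

\begin{rem}
By Lemma \ref{lem:MS}, $\|z^\Lambda_t-z_t^\infty\|\le C_m\Lambda^{-m}$ for every $m$. Hence $z^\Lambda$ can be replaced by $z^\infty$ in both theorems if $\Lambda$ is bounded below by a positive power of $N$. We do not claim that the exponents $1/3$ and $1/2$ are optimal. Our data are more regular than those of \cite{LP}.
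\end{rem}

\begin{rem}[Notation]\mbox{}
\begin{enumerate}
\item Times lie in $[0,T]$, and we usually omit $t$ and the superscript $\Lambda$. Constants may depend on $T,\theta,\varepsilon,\kappa$ and the data, but never on $N$, $\Lambda$ or $t$. A function is \emph{bounded in $H^\infty$} if each of its $H^m$ norms is bounded by such a constant.
\item Complex conjugation is taken in position space. We write $\bar Yf=\overline{Y\bar f}$ and $Y^T=\bar Y^*$. An operator $Y$ on $\h$ has rows $Y_b,Y_a$ and blocks such as $Y_{ab}:\h_b\to\h_a$.
\item For $j\in\mathbb Z^3$, $Q_j$ is the unit cube centered at $j$, and $\chi_j=1(p\in Q_j)$. We put $w=\la p/\Lambda\ra$, where $\la x\ra=(1+|x|^2)^{1/2}$.
\end{enumerate}
\end{rem}

\section{Preliminary}\label{sec:prelim}

\subsection{Strichartz estimate along the Maxwell--Schr\"odinger evolution}

We begin with bounds on the classical solution. By splitting Fourier space at $|k|=1$, we have
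\begin{equation}\label{eq:IR}
\|GF\|_{H^m}+\|vF\|_{W^{m,\infty}}\le C_m(\|F\|_{L^1}+\|F\|_{H^m}).
\end{equation}

\begin{lem}\label{lem:MS}
For $2\le\Lambda\le\infty$, the system \eqref{eq:MS} has a unique global smooth solution. The functions $z$, $\dot z$, $\la x\ra A$ and $\la x\ra\dot A$ are bounded in $H^\infty$. For every $m$,
\[
\|z^\Lambda-z^\infty\|_{H^m}+\|A^\Lambda-A^\infty\|_{H^m}\le C_m\Lambda^{-m}.
\]
\end{lem}

\begin{proof}
For $\Lambda=\infty$ we use \cite[Theorems 1.1 and 1.2]{NW}: for each integer $m\ge2$, data $(\varphi_0,A_0,A_1)\in H^m\times H^m\times H^{m-1}$ with divergence-free $A_0,A_1$ have a unique global solution $(\varphi,A,\dot A)$ that is continuous in this space.

For finite $\Lambda$, the usual energy method gives a local solution. Conservation of mass and energy bounds $A$, $v|\varphi|^2$ and all their derivatives in $L^\infty$ by powers of $\Lambda$. The solution is therefore global, with Sobolev bounds that are uniform for bounded $\Lambda$.

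For large $\Lambda$, let $e(t)$ be the norm of $(\delta\varphi,\delta A,\delta\dot A)$ in $H^m\times H^m\times H^{m-1}$, where $m\ge3$ and $\delta$ denotes the difference of the solutions with and without cutoff. We have
\[
\ii\partial_t\delta\varphi=h^\Lambda\delta\varphi+(h^\Lambda-h^\infty)\varphi^\infty,\qquad
\Box\delta A=\kappa(p/\Lambda)^2\mathbb P\delta J+(\kappa(p/\Lambda)^2-1)\mathbb PJ^\infty.
\]
The operator $h^\Lambda$ is symmetric, $H^{m-1}$ is an algebra, and the solution without cutoff is smooth. As long as $e\le1$, the energy estimates thus give $e(t)\le C\Lambda^{-m}+C\int_0^te$. Gronwall's lemma yields $e\le C\Lambda^{-m}$ on $[0,T]$ for large $\Lambda$. The claims on $\alpha$ follow from \eqref{eq:MS} and \eqref{eq:IR}.

It remains to treat the weight. The equation $\ii\partial_t(x\varphi)=h(x\varphi)+2\ii D\varphi$ bounds $x\varphi$, and hence $xJ$, in $H^\infty$. The symbol of $\kappa(p/\Lambda)^2\mathbb P$ has gradient $O(1/|k|)$, and $\hat J$ is bounded. So $x\Box A$ is bounded in $H^\infty$. We conclude with the energy estimate for $\Box(x_iA)=x_i\Box A-2\partial_iA$.
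\end{proof}

Let $u(t,s)$ be the unitary propagator of $h_t$. On a particle of momentum $l$, the term $A\cdot p$ has size $|l|$. The next lemma shows that its cumulative effect is bounded. The change of gauge in the proof is a classical device; see \cite{Miz}.

\begin{lem}\label{lem:gal}
Let $2\le\Lambda\le\infty$. For all $l\in\R^3$ and $m\in\mathbb N$,
\begin{equation}\label{eq:gal}
\|\la p-l\ra^mu(t,s)f\|\le C_m\|\la p-l\ra^mf\|.
\end{equation}
Moreover, $\tilde u(t)=e^{\ii tp^2}u(t,0)$ satisfies, for every increasing sequence of times,
\begin{equation}\label{eq:var}
\sum_i\|(\tilde u(t_{i+1})-\tilde u(t_i))f\|^2\le C\|f\|^2 .
\end{equation}
\end{lem}

\begin{proof}
On any line $\ell$, the Cauchy--Schwarz and trace inequalities give $\int_\ell|F|\le C\|\la x\ra F\|_{H^2}$. Since $|\partial^\nu A(t,x)|\le|\partial^\nu A(0,x)|+\int_0^T|\partial^\nu\dot A(s,x)|\dd s$, Lemma \ref{lem:MS} implies
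\begin{equation}\label{eq:line}
\sup_{y,l}\int_0^T|l|\,|\partial^\nu A(t,y+2tl)|\dd t\le C_\nu .
\end{equation}
Put $\phi(t,y)=\int_0^t2l\cdot A(s,y+2sl)\dd s$, and write a solution of $\ii\dot f=hf$ as
\[
f(t,x)=e^{\ii(l\cdot x-t|l|^2)}f_1(t,x-2tl),\qquad f_1=e^{\ii\phi}g.
\]
Then $\ii\dot g=((p-A+\nabla\phi)^2+v|\varphi|^2)g$, where $A$ and $v|\varphi|^2$ are evaluated at $y+2tl$. By \eqref{eq:line}, the phase $\phi$ and the coefficients of this equation have bounded spatial derivatives of all orders, uniformly in $l$. The $H^m$ energy estimate for $g$ gives \eqref{eq:gal}.

To prove \eqref{eq:var}, first take the initial value $\chi_lf$ with $l\in\mathbb Z^3$. All Sobolev norms of $g$ and $\dot g$ are then $O(\|\chi_lf\|)$, and so are the $L^2$ norms of $\sup_t|\partial^\nu g|$. Together with \eqref{eq:line}, this gives
\[
\Big(\sum_i\|\partial^\nu f_1(t_{i+1})-\partial^\nu f_1(t_i)\|^2\Big)^{1/2}\le\Big\|\int_0^T|\partial^\nu\dot f_1|\dd t\Big\|\le C\|\chi_lf\|,\qquad|\nu|\le2 .
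\]
Now $\tilde u(t)\chi_lf=e^{\ii l\cdot x}e^{\ii tp^2}f_1(t)$, and $e^{\ii tp^2}$ is Lipschitz in $t$ as a map from $H^4$ to $H^2$. Hence
\[
\sum_i\|\la p-l\ra^2(\tilde u(t_{i+1})-\tilde u(t_i))\chi_lf\|^2\le C\|\chi_lf\|^2.
\]
We sum over $l$ by means of $\|\sum_lg_l\|^2\le C\sum_l\|\la p-l\ra^2g_l\|^2$.
\end{proof}

Let $U_1(t)=u(t,0)\oplus e^{-\ii t\omega}$. For $F\in\h\otimes\h$ with component $F_{ab}\in\h_a\otimes\h_b$, define
\[
(\mathsf CF)(x)=((G\otimes1)F_{ab})(x,x).
\]
The symbol of $G$ has $L^2$ norm $O(\Lambda)$, so $\|\mathsf C\|\le C\Lambda$. Integration in time removes almost all of this loss. The free part of the following proof is the argument of Klainerman and Machedon \cite{KM}; see also \cite{GM}. The passage to $U_1$ is a form of the transfer principle for bounded $2$-variation \cite{HHK}.

\begin{lem}\label{lem:str}
For finite $\Lambda$,
\[
\|\mathsf C(U_1(t)\otimes U_1(t))F\|_{L^2([0,T]\times\R^3)}\le C\log\Lambda\,\|(1\otimes w)F\|.
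\]
\end{lem}

\begin{proof}
We may assume $F=F_{ab}$. Put $\mathsf C_t=\mathsf C(e^{-\ii t\omega}\otimes e^{-\ii tp^2})$. Plancherel's theorem in $(t,x)$ and the Cauchy--Schwarz inequality give
\[
\|\mathsf C_tF\|^2_{L^2(\R^4)}\le C\|F\|^2\sup_{\tau,\xi}\int\delta(\tau-|k|-|\xi-k|^2)\frac{\mathrm dk}{|k|}.
\]
In polar coordinates, the integral is $\pi/|\xi|$ times the measure of
\[
\{r\ge0:\ r+(r-|\xi|)^2\le\tau\le r+(r+|\xi|)^2\}.
\]
This set cannot contain two points at distance greater than $2|\xi|$. Thus $\|\mathsf C_tF\|_{L^2(\R^4)}\le C\|F\|$.

We have to bound $\mathsf C_tF(t)$, where $F(t)=(1\otimes\tilde u(t))F$. Divide $[0,T]$ into $2^n$ equal intervals, and let $F_n(t)$ be the value of $F(\cdot)$ at the left end of the interval containing $t$. On each interval, $F_n-F_{n-1}$ is either zero or the increment of $F(\cdot)$ over the preceding interval. The free estimate and \eqref{eq:var} give $\|\mathsf C_t(F_n-F_{n-1})\|_{L^2}\le C\|F\|$. The same bound holds for $F_0$.

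Finally, $\|\partial_t\tilde uf\|\le C\|f\|_{H^1}\le C\Lambda\|wf\|$. Therefore $\|\mathsf C_t(F(t)-F_n(t))\|\le C\Lambda^22^{-n}\|(1\otimes w)F\|$. We stop when $2^n\ge\Lambda^2$.
\end{proof}

\subsection{Operators that are almost diagonal in momentum}

We use two classes of operators, modeled on the matrix algebras of \cite{Jaf}. For a family $Y$ depending on $t$ and on $\Lambda\in[2,\infty]$, we write
\begin{align*}
Y\in\cO^\mu&\quad\text{if}\quad\|\chi_jY\chi_l\|\le C_m\la j\ra^\mu\la j-l\ra^{-m}\quad\text{for all }m,\\
Y\in\cS^\mu&\quad\text{if}\quad\|\chi_jY\chi_l\|_\HS\le C_m\la j\ra^\mu\la j-l\ra^{-m}\la j/\Lambda\ra^{-m}\quad\text{for all }m.
\end{align*}
We will use the following properties without further comment.
\begin{enumerate}
\item We have $\cS^\mu\subset\cO^\mu$. Both classes are stable under adjoints, complex conjugation and commutators with $p$. Orders add in products, and a product is in the class $\cS$ if one factor is. This follows by summing over the intermediate cube.
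\item By Schur's test, an operator in $\cO^0$ is bounded on $H^m$ and for the norms $\|w^m\cdot\|$. If $Y\in\cS^{-2}$, then $\|w^mYw^m\|_\HS\le C_m$.
\item Multiplication by a bounded function with bounded derivatives is in $\cO^0$. If $F$ is bounded in $H^\infty$, then $FG\in\cS^{-1/2}$ and $Fv^{1/2}\in\cS^{-1}$. This is read off the momentum kernels, since $|k|^{-1}\in L^2_{\rm loc}$.
\item By \eqref{eq:gal}, the propagator of $h\oplus\omega$ is in $\cO^0$. If we add linear or antilinear terms with coefficients in $\cO^0$ to the generator, both parts of the new propagator are in $\cO^0$. Indeed, for $m\ge4$ the norm $\sup_{j,l}\la j-l\ra^m\|\chi_jY\chi_l\|$ is submultiplicative up to a constant, so the Dyson series converges in it.
\end{enumerate}

We write $\rho[Y](x)=Y(x,x)$ for the diagonal of a kernel. In terms of the momentum kernel of $Y$,
\begin{equation}\label{eq:diag}
\widehat{\rho[Y]}(k)=(2\pi)^{-3/2}\int\hat Y(\xi,\xi-k)\dd\xi .
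\end{equation}

\begin{lem}\label{lem:diag}
Let $Y\in\cS^\mu$ and $n,n'\in\{0,1\}$. If $\mu-(n+n')/2<-3$, then $\rho[G^nYG^{n'}]$ is bounded in $H^\infty$. In the case of equality, its $L^2$ norm is at most $C\log\Lambda$.
\end{lem}

\begin{proof}
The symbol of $G$ has norm at most $C\la j\ra^{-1/2}$ in $L^4(Q_j)$. By \eqref{eq:diag} and H\"older's inequality,
\[
\|\rho[G^n\chi_jY\chi_lG^{n'}]\|_{H^m}\le C\la j-l\ra^m\la j\ra^{-n/2}\la l\ra^{-n'/2}\|\chi_jY\chi_l\|_\HS.
\]
Both claims follow by summing over $j$ and $l$.
\end{proof}

\subsection{Fock space representation}

On $\mathcal F$, let $c=(b,a)$ be the annihilation fields of the charges and the photons, and let $\cN=d\Gamma(1)$ count both. The Weyl operator $W(z)=\exp(c^*(z)-c(z))$ satisfies $W(z)^*cW(z)=c+z$. A vector is \emph{odd} if it is supported where $\cN$ is odd.

For finite $\Lambda$, put
\[
\cM_m=1+d\Gamma(w^m),\qquad\|\psi\|_{(m)}=\|\cM_m^m\psi\|,
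\]
and let $\cD$ be the space on which all these norms are finite. We say that an operator $Y$ on $\cD$ \emph{has size $\lambda$} if for every $m$ there are $m'$ and $C$, independent of $N$, $\Lambda$ and the times, such that $\|Y\psi\|_{(m)}\le C\lambda\|\psi\|_{(m')}$. Sizes multiply under composition. Since $\|\psi\|^2_{(m)}\le\|\psi\|\|\psi\|_{(2m)}$, a curve that is continuous in $\mathcal F$ and bounded in $\cD$ is continuous in $\cD$.

\begin{lem}\label{lem:wick}
Let $Y:\h^{\otimes n}\to\h^{\otimes n'}$. Suppose that for every $s$ there is $s'$ with $\|(w^s)^{\otimes n'}Y(w^{-s'})^{\otimes n}\|\le C_s\lambda$. Then the Wick monomial with kernel $Y$ has size $\lambda$.
\end{lem}

\begin{proof}
On the $k$-particle sector, the monomial is the symmetrization of $Y\otimes1$ times a number bounded by $C(k+1)^{(n+n')/2}$. On the outgoing side,
\[
\cM_m\le C\prod_{i\le n'}w_i^m\,\Big(1+\sum_{i>n'}w_i^m\Big),
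\]
and the last factor commutes with $Y\otimes1$. On the incoming side, this factor, the product $\prod_{i\le n}w_i^{s'}$ and $k+1$ are all bounded by powers of some $\cM_{m'}$.
\end{proof}

The next lemma connects coherent and factorized states. Part (ii) is a version of the parity estimates of \cite{CL,CLL,Lee}. We include a short proof. By Stirling's formula, $d_N\le CN^{1/4}$.

\begin{lem}\label{lem:parity}
(i) If $z=(\varphi,\alpha)$ with $\|\varphi\|=1$, then $d_N\|P_NW(\sqrt Nz)\psi\|\le C\|(\cN+1)^{1/2}\psi\|$.

(ii) The vector $\Xi=d_NW(\sqrt Nz_0)^*\Psi_{N,0}$ has the form $\sum_n\Xi_n\varphi_0^{\otimes n}$, with $\Xi_0=1$ and $\Xi_2=-1/\sqrt2$. It satisfies
\[
|\la\Xi,\psi\ra|\le C\|\psi\|_{(1)}\quad\text{for all }\psi,\qquad
|\la\Xi,\psi\ra|\le CN^{-1/2}\|\psi\|_{(3)}\quad\text{for odd }\psi .
\]
\end{lem}

\begin{proof}
Let $\Psi=W(\sqrt Nz)\psi$ and $\Psi'=W(\sqrt Nz)b(\varphi)\psi$. From $b(\varphi)\Psi=\sqrt N\Psi+\Psi'$ we get
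\[
\|P_n\Psi\|\le\sqrt{(n+1)/N}\,\|P_{n+1}\Psi\|+N^{-1/2}\|P_n\Psi'\|.
\]
Iteration gives $\|P_N\Psi\|\le C\|P_{N+m}\Psi\|+CN^{-1/4}\|\Psi'\|$ for $1\le m\le\sqrt N$. Averaging over $m$ proves (i).

By (i), $|\la\Xi,\psi\ra|\le C\|(\cN+1)^{1/2}\psi\|$, and in particular $|\Xi_n|\le C\sqrt{n+1}$. The definition of $d_N$ gives $\Xi_0=1$. Since $\Psi_{N,0}$ has exactly $N$ charges, $\Xi$ is annihilated by $\cN+\sqrt N(b(\varphi_0)+b^*(\varphi_0))$. This means
\[
\sqrt{n+1}\,\Xi_{n+1}+\sqrt n\,\Xi_{n-1}+N^{-1/2}n\,\Xi_n=0.
\]
Hence $\Xi_1=0$ and $\Xi_2=-1/\sqrt2$. By induction, $|\Xi_n|\le Cn^2N^{-1/2}$ for odd $n$, which proves the last claim.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

\subsection{Unitary operators and their generators}\label{sec:gen}

Expand $\cE(z_t+\zeta)=\sum_{n=0}^4\cE_n(\zeta)$ into homogeneous parts. For $\zeta=(f,\beta)$, write $B=G(\beta+\bar\beta)$ and $n_f=2\re(\bar\varphi f)$. Since $B$ is divergence-free,
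\begin{align*}
\cE_2&=\la f,hf\ra+\la\beta,\omega\beta\ra-4\re\la f,B\cdot D\varphi\ra+\int B^2|\varphi|^2+\tfrac12\la n_f,vn_f\ra,\\
\cE_3&=-2\la f,B\cdot Df\ra+\int B^2n_f+\la|f|^2,vn_f\ra,\\
\cE_4&=\int B^2|f|^2+\tfrac12\la|f|^2,v|f|^2\ra .
\end{align*}
The generator of the linearized equation is
\begin{equation}\label{eq:lin}
\cE''_t\zeta=\partial_{\bar\zeta}\cE_2=\sh\zeta+K\bar\zeta,\qquad\sh=\sh_0+\sh_1+L.
\end{equation}
Here $\sh_0=p^2\oplus\omega$ and $\sh_1=(h-p^2)\oplus0$. With $\mathbf j=D\varphi$,
\[
L=\begin{pmatrix}\varphi v\bar\varphi&-2\mathbf j\cdot G\\-2G\bar{\mathbf j}&2G|\varphi|^2G\end{pmatrix},\qquad
K=\begin{pmatrix}\varphi v\varphi&-2\mathbf j\cdot G\\-2G\mathbf j&2G|\varphi|^2G\end{pmatrix},
\]
where functions act by multiplication. By Lemma \ref{lem:MS},
\begin{equation}\label{eq:orders}
\sh_1\in\cO^1,\qquad L,K\in\cS^{-1/2},\qquad K_{aa}\in\cS^{-1},
\end{equation}
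and the same holds for the time derivatives.

We write the flow of $\ii\dot\zeta=\cE_t''\zeta$ as $\mathsf S_t\zeta=U\zeta+V\bar\zeta$. Then $U,V\in\cO^0$, and
\begin{equation}\label{eq:UV}
\ii\dot U=\sh U+K\bar V,\qquad\ii\dot V=\sh V+K\bar U,\qquad U(0)=1,\quad V(0)=0.
\end{equation}
Since $\sh=\sh^*$ and $K=K^T$, the flow is symplectic. In particular, $UU^*=1+VV^*$ and $\mathsf S_t^{-1}\zeta=U^*\zeta-V^T\bar\zeta$.

Now let $\Lambda$ be finite. Let $\cL_n(t)$ be the Wick quantization of $\cE_n$, and let $\mathcal H_N$ be that of $N\cE(z/\sqrt N)$. The operator $\mathcal H_N$ preserves the number of charges. On the range of $P_N$ it differs from $H_N$ by a constant. Put $W_t=W(\sqrt Nz_t)$ and
\[
\cU(t,s)=e^{\ii(\vartheta(t)-\vartheta(s))}W_t^*e^{-\ii(t-s)\mathcal H_N}W_s.
\]
The linear terms in the generator of $\cU$ cancel by \eqref{eq:MS}, and we choose the phase $\vartheta$ to cancel the constant term. On $\cD$, the generator is then
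\[
\cL_2+N^{-1/2}\cL_3+N^{-1}\cL_4 .
\]
Up to a phase,
\begin{equation}\label{eq:rep}
\Psi_{N,t}=d_NP_NW_t\,\cU(t,0)\Omega .
\end{equation}

For the quadratic part we use the following standard fact \cite{GV,LNS}. Consider a quadratic Hamiltonian whose one-body part is bounded and strongly continuous in time, and whose pair kernel is continuous in the Hilbert--Schmidt norm. It has a unitary propagator that preserves the domain of $\cN$, solves the Schr\"odinger equation on it, and implements the classical flow. This applies to $\cL_2$ in the interaction picture of $U_1$. We obtain the propagator $\cU_2(t)$ of $\cL_2$, with $\cU_2(0)=1$. It preserves parity, and
\begin{equation}\label{eq:bog}
\cU_2^*\,c\,\cU_2=Uc+Vc^* .
\end{equation}

For an operator $Y$ at time $t$, we write $\tilde Y=\cU_2(t)^*Y\cU_2(t)$. The terms of the Dyson expansion are $\cV_{-1}=0$, $\cV_0=1$ and
\begin{equation}\label{eq:dyson}
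\cV_n(t,s)=-\ii\int_s^t\big(\tilde\cL_3(\tau)\cV_{n-1}(\tau,s)+\tilde\cL_4(\tau)\cV_{n-2}(\tau,s)\big)\dd\tau .
\end{equation}
The operator $\cV_n$ preserves parity for even $n$ and reverses it for odd $n$.

\subsection{Proof of Theorems \ref{thm:rate} and \ref{thm:norm}}

The theorems follow from three propositions. We write $\lambda=\Lambda^{1+\varepsilon}$.

\begin{prop}\label{prop:exp}
The operators $\cU_2(t)$ and $\cU_2(t)^*$ have size $1$, and $\cV_n(t,s)$ has size $\lambda^n$. For every $r\ge1$ there is $m$ such that, if $\lambda\le\sqrt N$ and $\psi\in\cD$,
\[
\Big\|\cU(t,s)\cU_2(s)\psi-\cU_2(t)\sum_{n<r}N^{-n/2}\cV_n(t,s)\psi\Big\|\le C\Lambda\Big(\frac\lambda{\sqrt N}\Big)^r\|\psi\|_{(m)}.
\]
\end{prop}

\begin{prop}\label{prop:log}
For $f\in\h_b$, let $O_1=b(f)+\la f,\varphi_t\ra b^*(\varphi_t)$ and
\[
E_t(f)=\ii\int_0^t\la\Xi,[\tilde\cL_3(s),\tilde O_1]\Omega\ra\dd s .
\]
Then $|E_t(f)-\log\Lambda\,\la f,q_t\eta_t\ra|\le C\|f\|$. Moreover, $\re\la\varphi_t^\infty,\eta_t\ra=0$.
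\end{prop}

\begin{prop}\label{prop:UV}
There are quasi-free unit vectors $\Phi_t$, independent of $\Lambda$ and $\kappa$, such that
\[
\inf_\vartheta\|(\cN+1)^{1/2}(\cU_2(t)\Omega-e^{\ii\vartheta}\Phi_t)\|\le C\Lambda^{-1/2}.
\]
\end{prop}

In the two proofs below, we decrease $\varepsilon$ so that $\theta(1+\varepsilon)<1/2$. We then fix $r\ge4$ so large that $\Lambda(\lambda/\sqrt N)^r\le N^{-2}$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\delta=\gamma_{N,t}\varphi-\varphi$ and $\|f\|\le1$. Then $\la f,\delta\ra$ is the expectation in $\Psi_{N,t}$ of
\[
O=N^{-1}b^*(\varphi)b(f)-\la f,\varphi\ra.
\]
This operator commutes with $P_N$ and has norm at most $2$ on its range. Also,
\[
W_t^*OW_t=N^{-1/2}O_1+N^{-1}O_2,\qquad O_2=b^*(\varphi)b(f),
\]
and $O_1,O_2$ have size $1$ by Lemma \ref{lem:wick}.

We insert \eqref{eq:rep} in the right slot of the expectation, and replace $\cU(t,0)\Omega$ by its expansion $\psi_r\in\cD$ from Proposition \ref{prop:exp}. This gives
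\[
\la f,\delta\ra=\la\Xi,\cU(0,t)(N^{-1/2}O_1+N^{-1}O_2)\psi_r\ra+O(d_NN^{-2}).
\]
Since $\|\Xi\|=d_N$, we may expand $\cU(0,t)$ with the same error. Thus
\[
\la f,\delta\ra=\sum_{n,n'<r}N^{-(n+n')/2}\big\la\Xi,\cV_n(0,t)\big(N^{-1/2}\tilde O_1+N^{-1}\tilde O_2\big)\cV_{n'}(t,0)\Omega\big\ra+O(N^{-1}).
\]
We estimate the sum by Lemma \ref{lem:parity}(ii). All terms with $O_2$ are $O(N^{-1})$. The terms with $O_1$ fall into three groups.
\begin{itemize}
\item If $n+n'\in\{0,2\}$, the vector on the right is odd, and the term is $O(N^{-1})$.
\item If $n+n'\ge3$, the term is $O(\lambda^3N^{-2})$.
\item The two terms with $n+n'=1$ add up to $N^{-1}E_t(f)$.
\end{itemize}
By Proposition \ref{prop:log},
\begin{equation}\label{eq:delta}
\Big\|\delta-\frac{\log\Lambda}Nq_t\eta_t\Big\|\le\frac CN+\frac{C\lambda^3}{N^2}.
\end{equation}

Let $q=1-|\varphi\ra\la\varphi|$ and $\nu=-\la\varphi,\delta\ra=\Tr q\gamma_{N,t}q$. Then
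\[
\gamma_{N,t}-|\varphi\ra\la\varphi|=|\delta\ra\la\varphi|+|\varphi\ra\la\delta|+\nu|\varphi\ra\la\varphi|+q\gamma_{N,t}q .
\]
The last two terms have trace norm $\nu$ each. Since $\|\varphi-\varphi^\infty\|\le C/\Lambda$ and $q_t\eta_t\perp\varphi^\infty$, the number $\nu$ obeys the bound in \eqref{eq:delta}. This proves \eqref{eq:main} with $q_t\eta_t$ in place of $\eta_t$, after renaming $\varepsilon$. The two versions agree because $\re\la\varphi^\infty_t,\eta_t\ra=0$. The formula for the trace norm follows as well.

Finally, \eqref{eq:eta} gives
\[
\eta_t=\ii t\Big(\frac2{3\pi^2}(p-A_0)^2+\frac1{2\pi^2}|\varphi_0|^2\Big)\varphi_0+o(t).
\]
If the leading coefficient were a multiple of $\varphi_0$, a magnetic Schr\"odinger operator with Schwartz potentials would have a positive eigenvalue. Such operators have none \cite{IU}. Hence $q_t\eta_t\ne0$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
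Insert the expansion of Proposition \ref{prop:exp} into \eqref{eq:rep}. The remainder contributes $O(d_NN^{-2})$. By Lemma \ref{lem:parity}(i), the terms with $1\le n<r$ contribute $O(\lambda/\sqrt N)$. This proves the statement for $\cU_2(t)\Omega$. Proposition \ref{prop:UV} and Lemma \ref{lem:parity}(i) allow us to replace this vector by $\Phi_t$.
\end{proof}

\section{Comparison of Dynamics and Proof of Propositions \ref{prop:exp}--\ref{prop:UV}}\label{sec:comp}

\subsection{Comparison of dynamics}

The Hilbert--Schmidt norm of $K$ grows with $\Lambda$, but that of $V$ does not. As in the external field problem \cite{Rui}, we see this by an integration by parts in time. Let $\cI Y$ be the solution $X$ of
\[
\sh_0X+X\sh_0+X=Y.
\]
It is obtained by dividing the momentum kernel of $Y_{\sigma\sigma'}$ by $1+e_\sigma(\xi)+e_{\sigma'}(\xi')$, where $e_b(\xi)=|\xi|^2$ and $e_a(\xi)=|\xi|$. In the classes $\cS^\mu$, the map $\cI$ lowers the order of the block $aa$ by one, and that of the other blocks by two.

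\begin{lem}\label{lem:V}
For $2\le\Lambda\le\infty$, we have $V\in\cS^{-2}$ and $V_b\in\cS^{-5/2}$.
\end{lem}

\begin{proof}
Put
\[
X_1=\cI K,\qquad X_2=-\cI(\sh_1X_1+X_1\bar\sh_1),\qquad X=X_1+X_2.
\]
By \eqref{eq:orders}, $(X_1)_{aa}\in\cS^{-2}$, and the other blocks of $X_1$ are in $\cS^{-5/2}$. Since $\sh_1$ acts only on the charges, $(X_2)_{aa}=0$ and $X_2\in\cS^{-7/2}$. The time derivatives have the same orders. By construction,
\[
\sh X+X\bar\sh-K+X=\sh_1X_2+X_2\bar\sh_1+LX+X\bar L\in\cS^{-5/2}.
\]
By \eqref{eq:UV}, the operator $R=V+X\bar U$ satisfies $R(0)=X(0)$ and
\[
\ii\dot R=\sh R+(K+\ii\dot X-\sh X-X\bar\sh)\bar U-X\bar KV=\sh R+(X+\ii\dot X)\bar U+Y,
\]
with $Y\in\cS^{-5/2}$. Duhamel's formula with the propagator of $\sh$ gives $R\in\cS^{-2}$. In particular $LR\in\cS^{-5/2}$.

We apply Duhamel's formula once more, now with the block-diagonal propagator of $\sh_0+\sh_1$. The rows $b$ of the initial value and of all the sources are in $\cS^{-5/2}$, so $R_b\in\cS^{-5/2}$. The claims follow from $V=R-X\bar U$.
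\end{proof}

The two-point functions $\la c_xc_y\ra$ and $\la c_y^*c_x\ra$ of the state $\cU_2(t)\Omega$ are the kernels of $\Pi=UV^T$ and $\Theta=VV^*$. By Lemma \ref{lem:V},
\begin{equation}\label{eq:cov}
\Pi\in\cS^{-2},\qquad\Pi_{ab}\in\cS^{-5/2},\qquad\Theta\in\cS^{-4},\qquad\Theta_{bb}\in\cS^{-5}.
\end{equation}

\begin{lem}\label{lem:size}
The operators $\cU_2$ and $\cU_2^*$ have size $1$. The operators $\cL_3$ and $\cL_4$ have size $\Lambda^2$, and their Coulomb terms have size $\Lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:bog}, $\cM_m\cU_2=\cU_2\tilde\cM_m$ on $\cD$, where $\tilde\cM_m$ is the sum of
\[
1+\Tr V^*w^mV,\qquad d\Gamma\big(U^*w^mU+(V^*w^mV)^T\big),
\]
the pair creation operator with kernel $U^*w^mV$, and its adjoint. Each term has size $1$ by Lemmas \ref{lem:wick} and \ref{lem:V}. Hence $\|\cU_2\psi\|_{(m)}=\|\tilde\cM_m^m\psi\|\le C\|\psi\|_{(m')}$. For $\cU_2^*$ we use $\mathsf S_t^{-1}$ in the same way.

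The kernels in $\cL_3$ and $\cL_4$ are composed of the following operations. The map $\mathsf C$, its adjoint and multiplication by $v(x-y)$ have norm $O(\Lambda)$ between the weighted spaces, because they change momenta by at most $C\Lambda$. The operator $D$ costs $C\Lambda$ and one power of $w$. Tensoring or pairing with $\varphi$ costs a constant. A Coulomb term contains one factor of order $\Lambda$, and every other term contains two. Lemma \ref{lem:wick} now applies.
\end{proof}

The key estimate is that integration in time gains almost one power of $\Lambda$.

\begin{lem}\label{lem:key}
For every $\varepsilon>0$ there is $\beta\in(1/2,1)$ such that $\int_s^t\tilde\cL_3(\tau)\dd\tau$ has size $\Lambda^{1+\varepsilon}|t-s|^\beta$.
\end{lem}

\begin{proof}
Define $\mathfrak c(\psi)=\|A^-(x)b_x\psi\|_{L^2_x}$, the norm being that of $L^2(\R^3;\mathbb C^3\otimes\mathcal F)$.

\medskip\noindent\emph{Step 1. A bound at fixed time.} We claim that, for some $m$,
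\begin{equation}\label{eq:form}
|\la\psi',\cL_3\psi\ra|\le C\Lambda\big(\|\psi'\|_{(m)}\mathfrak c(\psi)+\mathfrak c(\psi')\|\psi\|_{(m)}+\|\psi'\|_{(m)}\|\psi\|_{(m)}\big).
\end{equation}
The Coulomb terms are covered by Lemma \ref{lem:size}. Note that $A^-\cdot Db=D\cdot(A^-b)$. Up to adjoints and constants, the remaining terms are therefore
\[
\int\big\la(Db)_x\psi',A^-b_x\psi\big\ra\dd x,\qquad
\int\big\la\varphi A^\pm\psi',A^-b_x\psi\big\ra\dd x,\qquad
\int\big\la\varphi A^-\!\cdot A^-\psi',b_x\psi\big\ra\dd x .
\]
In each case the left vector has $L^2_x$ norm at most $C\Lambda\|\psi'\|_{(2)}$. For the first, use $|p|\le\Lambda w$. For the second, use $\|A^\pm(x)\psi'\|\le C\Lambda\|(\cN+1)^{1/2}\psi'\|$. For the third, use this bound on one factor and the boundedness of $\varphi G$ on the other. This proves \eqref{eq:form}.

\medskip\noindent\emph{Step 2. The Strichartz estimate on Fock space.} We show that
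\begin{equation}\label{eq:fockstr}
\|\mathfrak c(\cU_2(t)\psi)\|_{L^2(0,T)}\le C\log\Lambda\,\|\psi\|_{(2)}.
\end{equation}
By \eqref{eq:bog}, we have $\cU_2^*A^-(x)b_x\cU_2=(\mathbf u_x+\mathbf v_x)(\mathbf u_x'+\mathbf v_x')$, where
\[
\mathbf u=GU_ac,\qquad\mathbf v=GV_ac^*,\qquad\mathbf u'=U_bc,\qquad\mathbf v'=V_bc^*.
\]
By the commutation relations, this product equals
\begin{equation}\label{eq:four}
\mathbf v_x(\mathbf u_x'+\mathbf v_x')+\mathbf v_x'\mathbf u_x+\rho[G\Pi_{ab}](x)+\mathbf u_x\mathbf u_x'.
\end{equation}
The operators $\mathbf v_x$ and $\mathbf v'_x$ create functions of squared norm $\tr\rho[G\Theta_{aa}G](x)$ and $\rho[\Theta_{bb}](x)$, where $\tr$ is the trace on $\mathbb C^3$. Both densities are bounded in $H^\infty$ by \eqref{eq:cov} and Lemma \ref{lem:diag}.

Applied to $\psi$, the first term of \eqref{eq:four} thus has $L^2_x$ norm at most $C\|(\cN+1)\psi\|$. The same holds for the second term, by H\"older's inequality, because $\rho[\Theta_{bb}]^{1/2}\in L^6$ and $G$ maps $L^2$ to $L^3$. The third term is $O(\log\Lambda)$ by Lemma \ref{lem:diag}.

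The fourth term gives $\mathsf C(U\otimes U)F$ with $F(x,y)=c_xc_y\psi$. Let $Z=U_1^{-1}U$. Both $Z$ and $\dot Z=-\ii U_1^{-1}(LU+K\bar V)$ are in $\cO^0$, and
\[
(U\otimes U)(t)F=(U_1\otimes U_1)(t)\Big(F+\int_0^t\partial_s(Z\otimes Z)(s)F\dd s\Big).
\]
Lemma \ref{lem:str} extends to $\mathcal F$-valued functions. With Minkowski's inequality, it bounds the fourth term in $L^2_{t,x}$ by $C\log\Lambda\,\|(1\otimes w)F\|$. This proves \eqref{eq:fockstr}.

\medskip\noindent\emph{Step 3. Interpolation.} Let $\phi=\int_s^t\tilde\cL_3(\tau)\psi\dd\tau$. By \eqref{eq:form}, \eqref{eq:fockstr} and the Cauchy--Schwarz inequality in time, for all large $m$,
\[
\|\cM_m^{-m}\phi\|\le C\Lambda\log\Lambda\,|t-s|^{1/2}\|\psi\|_{(m)}.
\]
For $0<\nu<1$, Lemma \ref{lem:size} gives $\|\cM_m^{2m/\nu}\phi\|\le C\Lambda^2|t-s|\|\psi\|_{(m')}$ for some $m'\ge m$. Hence
\[
\|\phi\|_{(m)}\le\|\cM_m^{-m}\phi\|^{1-\nu}\|\cM_m^{2m/\nu}\phi\|^\nu\le C\Lambda^{1+2\nu}|t-s|^{(1+\nu)/2}\|\psi\|_{(m')}.
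\]
We take $\nu\le\varepsilon/2$.
\end{proof}

\subsection{Proof of Propositions \ref{prop:exp}--\ref{prop:UV}}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
The claim on $\cU_2$ is part of Lemma \ref{lem:size}. We show by induction that $\cV_n(t,s)-\cV_n(t',s)$ has size $\lambda^n|t-t'|^\beta$. This implies that $\cV_n$ has size $\lambda^n$.

The term with $\tilde\cL_4$ in \eqref{eq:dyson} is covered by Lemma \ref{lem:size}, since $\Lambda^2\le\lambda^2$. For the term with $\tilde\cL_3$ we follow Young's construction of the integral \cite{Young}. Divide $[t',t]$ into $2^k$ equal parts with endpoints $t_i$, and put
\[
\Sigma_k=\sum_i\Big(\int_{t_i}^{t_{i+1}}\tilde\cL_3(\tau)\dd\tau\Big)\cV_{n-1}(t_i,s).
\]
These sums converge on $\cD$ to the integral in question. By Lemma \ref{lem:key} and the induction hypothesis, $\Sigma_0$ has size $\lambda^n|t-t'|^\beta$, and $\Sigma_{k+1}-\Sigma_k$ has size $2^k\lambda^n(2^{-k}|t-t'|)^{2\beta}$, uniformly in $k$. These bounds are summable because $2\beta>1$. This completes the induction.

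If we insert the truncated series in the equation for $\cU$, the defect is
\[
N^{-r/2}\cU_2\big(\tilde\cL_3\cV_{r-1}+\tilde\cL_4\cV_{r-2}+N^{-1/2}\tilde\cL_4\cV_{r-1}\big)\psi .
\]
Its norm is at most $C\Lambda(\lambda/\sqrt N)^r\|\psi\|_{(m)}$. Since $\cU$ is unitary, Duhamel's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:log}]
The proof has four steps.

\medskip\noindent\emph{Step 1. Reduction to the linearized equation.} For a unit vector $\psi\in\cD$, define $y_t^\psi\in\h$ by
\[
\la\zeta,y^\psi_t\ra=\ii\int_0^t\la\psi,[\tilde\cL_3(s),\cU_2(t)^*c(\zeta)\cU_2(t)]\psi\ra\dd s .
\]
Differentiation gives $y^\psi_0=0$ and
\begin{equation}\label{eq:y}
\ii\dot y^\psi=\cE''_ty^\psi+\sigma^\psi,\qquad\sigma^\psi=\la\cU_2\psi,[c,\cL_3]\cU_2\psi\ra.
\end{equation}
Here $[c,\cL_3]$ is the Wick quantization of
\begin{equation}\label{eq:dE3}
\partial_{\bar\zeta}\cE_3=\Big(-2D\cdot(Bf)+B^2\varphi+(v|f|^2)\varphi+(vn_f)f,\ \ G\big(2Bn_f-2\re\bar fDf\big)\Big).
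\end{equation}
We write $y$ and $\sigma$ in the case $\psi=\Omega$.

Let $\psi_\mu=W(\mu\varphi_0,0)\Omega$ with $|\mu|=1$. Then $\sigma^{\psi_\mu}-\sigma$ is \eqref{eq:dE3} evaluated at $\mathsf S_t(\mu\varphi_0,0)$. The latter is bounded in $H^\infty$, so $\|\sigma^{\psi_\mu}-\sigma\|\le C$ by \eqref{eq:IR}. Hence $\|y^{\psi_\mu}-y\|\le C$.

The operator $\mathcal Q=\ii\int_0^t[\tilde\cL_3(s),\tilde O_1]\dd s$ is a constant plus a quadratic expression in the fields. By Lemma \ref{lem:parity}(ii),
\[
E_t(f)=\la\Omega,\mathcal Q\Omega\ra-\tfrac12\la b^*(\varphi_0)^2\Omega,\mathcal Q\Omega\ra .
\]
Up to its sign, the last term is the coefficient of $\bar\mu^2$ in $\la\psi_\mu,\mathcal Q\psi_\mu\ra-\la\Omega,\mathcal Q\Omega\ra$. We have just shown that this difference is $O(\|f\|)$ on the unit circle. Therefore
\begin{equation}\label{eq:Ey}
E_t(f)=\la f,y_b\ra+\la f,\varphi\ra\la y_b,\varphi\ra+O(\|f\|).
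\end{equation}

\medskip\noindent\emph{Step 2. The convergent part of the source.} By \eqref{eq:dE3},
\[
\sigma_b=-2D\cdot\rho_3+\rho_4\varphi+(v\rho_1)\varphi+\rho_5,\qquad\sigma_a=G\big(4\re(\bar\varphi\rho_3)-2\rho_2\big),
\]
where
\begin{gather*}
\rho_1=\rho[\Theta_{bb}],\qquad\rho_2=\re\rho[D\Theta_{bb}],\qquad\rho_3=\rho[G\Pi_{ab}]+\rho[\Theta_{ba}G],\\
\rho_4=2\re\tr\rho[G\Pi_{aa}G]+2\tr\rho[G\Theta_{aa}G],\\
\rho_5(x)=\int v(x-y)\big(\bar\varphi(y)\Pi_{bb}(x,y)+\varphi(y)\Theta_{bb}(x,y)\big)\dd y .
\end{gather*}
By \eqref{eq:cov} and Lemma \ref{lem:diag}, all the densities $\rho[\cdot]$ that involve $\Theta$ are bounded in $H^\infty$.

The functions $\rho_1$ and $\rho_2$ are also bounded in $L^1$. Indeed, $\Theta_{bb}=V_bV_b^*$ and $D\Theta_{bb}=(DV_b\la p\ra^{-1/2})(\la p\ra^{1/2}V_b^*)$ are products of two operators in $\cS^{-2}$, so their trace norms are bounded. Thus \eqref{eq:IR} applies to $v\rho_1$ and $G\rho_2$.

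Finally, Hardy's inequality gives
\[
\|\rho_5\|\le\sup_x\|v(x-\cdot)\varphi\|\,(\|\Pi\|_\HS+\|\Theta\|_\HS)\le C.
\]

\medskip\noindent\emph{Step 3. The logarithm.} Only $\rho[G\Pi_{ab}]$ and $\rho[G\Pi_{aa}G]$ remain. From \eqref{eq:UV} and $UU^*=1+\Theta$ we obtain
\[
\ii\dot\Pi=\sh\Pi+\Pi\bar\sh+K+K\bar\Theta+\Theta K.
\]
We rewrite this as
\[
\Pi=-\cI K+\ii\partial_t\cI\Pi+\cI Y,\qquad Y=\Pi-(\sh_1+L)\Pi-\Pi(\bar\sh_1+\bar L)-K\bar\Theta-\Theta K .
\]
We have $Y\in\cS^{-1}$ and $Y_{aa}\in\cS^{-2}$. Hence the blocks $ab$ and $aa$ of $\cI Y$ and $\cI\Pi$ are in $\cS^{-3}$. By Lemma \ref{lem:diag}, the corresponding densities are bounded in $H^\infty$.

For $\cI K$, formula \eqref{eq:diag} gives
\begin{align*}
\widehat{\rho[G(\cI K)_{ab}]}(k)&=-\frac{2}{(2\pi)^3}\Big(\int\frac{G(\xi)^2\dd\xi}{1+|\xi|+|\xi-k|^2}\Big)\,\hat{\mathbf j}(k),\\
\tr\widehat{\rho[G(\cI K)_{aa}G]}(k)&=\frac{2}{(2\pi)^3}\Big(\int\frac{\tr\big(G(\xi)^2G(\xi-k)^2\big)\dd\xi}{1+|\xi|+|\xi-k|}\Big)\,\widehat{|\varphi|^2}(k).
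\end{align*}
In both integrals, the region $|\xi|\le2\la k\ra$ contributes $O(\la k\ra^2)$. Outside this region, the integrands are
\[
\frac{\kappa(\xi/\Lambda)^2\,\mathbb P(\xi)}{2|\xi|^3}\qquad\text{and}\qquad\frac{\kappa(\xi/\Lambda)^4}{4|\xi|^3},
\]
up to errors $O(\la k\ra|\xi|^{-4})$. The spherical average of $\mathbb P(\xi)$ is $2/3$. So the two integrals equal $\frac{4\pi}3\log\Lambda$ and $\pi\log\Lambda$, up to $O(\la k\ra^2)$. It follows that
\[
\rho_3=\frac{\log\Lambda}{3\pi^2}D\varphi+\partial_t\rho_3'+\rho_3'',\qquad
\rho_4=-\frac{\log\Lambda}{2\pi^2}|\varphi|^2+\partial_t\rho_4'+\rho_4'',
\]
with primed functions bounded in $H^\infty$.

We insert this in $\sigma$ and move $\partial_t$ past $D$ and $\varphi$. The result is
\[
\sigma=\log\Lambda\,\Big(-\frac2{3\pi^2}D^2\varphi-\frac1{2\pi^2}|\varphi|^2\varphi,\ \frac2{3\pi^2}GJ\Big)+\partial_t\sigma'+\sigma'',
\]
with $\|\sigma'\|_{H^2}+\|\sigma''\|\le C$. The vector in parentheses is $\partial_{\bar z}\cE_\rad(z_t)$.

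\medskip\noindent\emph{Step 4. Conclusion.} Let $\zeta^\Lambda$ solve \eqref{eq:eta} with cutoff $\Lambda$. By \eqref{eq:y}, the function $y-\log\Lambda\,\zeta^\Lambda+\ii\sigma'$ solves the linearized equation with bounded initial value and with the bounded source $\sigma''-\cE_t''(\ii\sigma')$. Hence $\|y-\log\Lambda\,\zeta^\Lambda\|\le C$.

By Lemma \ref{lem:MS}, the generators $\cE_t''$ with and without cutoff differ by $O(\Lambda^{-1/2})$ as maps from $H^1$ to $L^2$. The sources in \eqref{eq:eta} differ by $O(\Lambda^{-1/2})$ in $L^2$. Since $\zeta^\infty$ is bounded in $H^\infty$, Duhamel's formula gives $\|\zeta^\Lambda-\zeta^\infty\|\le C\Lambda^{-1/2}$. Thus $\|y_b-\log\Lambda\,\eta\|\le C$.

The first component of \eqref{eq:eta} has the form $\ii\dot\eta=h^\infty\eta+h'\varphi^\infty$ with a symmetric operator $h'$. So $\partial_t\la\varphi^\infty,\eta\ra$ is purely imaginary, and $\re\la\varphi^\infty,\eta\ra=0$. Consequently $\eta+\la\eta,\varphi^\infty\ra\varphi^\infty=q_t\eta$, and the proposition follows from \eqref{eq:Ey}.
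\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:UV}]
Shale's theorem \cite{Shale} states that a bounded, invertible symplectic map is implemented by a unitary on Fock space if its antilinear part is Hilbert--Schmidt. By Lemma \ref{lem:V}, this applies to $\mathsf S_t^\infty$. Let $\cU^\infty_2(t)$ be an implementer, and put $\Phi_t=\cU_2^\infty(t)\Omega$.

The vector $\psi=\cU_2^\infty(t)^*\cU_2(t)\Omega$ satisfies $\la\psi,\cN\psi\ra=\|V'\|^2_\HS$, where $V'$ is the antilinear part of
\begin{equation}\label{eq:SS}
(\mathsf S^\infty_t)^{-1}\mathsf S_t^\Lambda=1+\int_0^t(\mathsf S_s^\infty)^{-1}(-\ii)\big((\cE''_s)^\Lambda-(\cE_s'')^\infty\big)\mathsf S^\Lambda_s\dd s .
\end{equation}
Lemma \ref{lem:V}, applied to the left-hand side, gives $\|V'\chi_l\|_\HS\le C\la l\ra^{-2}$.

For the low momenta we use the right-hand side, and we may assume that $\Lambda$ is large. Choose $c_0>0$ such that $\kappa(k)=1$ for $|k|\le3c_0$. By Lemma \ref{lem:MS}, $\Lambda^m(\sh_1^\Lambda-\sh_1^\infty)\in\cO^1$ for every $m$. For $|l|\le2c_0\Lambda$, we also have
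\[
\|\chi_j(L^\Lambda-L^\infty)\chi_l\|_\HS+\|\chi_j(K^\Lambda-K^\infty)\chi_l\|_\HS\le C_m\Lambda^{-m}\la j-l\ra^{-m}.
\]
Every antilinear term in \eqref{eq:SS} has a factor with Hilbert--Schmidt blocks, and all factors are almost diagonal. It follows that $\|V'\chi_l\|_\HS\le C_m\Lambda^{-m}$ for $|l|\le c_0\Lambda$. Summing over $l$, we find $\la\psi,\cN\psi\ra\le C/\Lambda$.

This implies $\|(\cN+1)^{1/2}(\psi-e^{\ii\vartheta}\Omega)\|\le C\Lambda^{-1/2}$, where $\vartheta$ is the argument of $\la\Omega,\psi\ra$. By the analogue of \eqref{eq:bog} and Lemma \ref{lem:V}, $\cU_2^\infty(t)$ is bounded for the norm $\|(\cN+1)^{1/2}\cdot\|$. This completes the proof.
\end{proof}

\end{document}
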